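\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\ev}{ev}

\title{Dense binary $PG(t-1,2)$-free matroids almost miss a variety of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tidor showed that a $PG(t-1,2)$-free binary matroid of density above $1-3\cdot2^{-t}$ has bounded critical number. We find the sharp thresholds for approximate polynomial structure at all lower densities. If $N$ has critical number $t$ and $1\leq k\leq t-1$, then every $N$-free matroid of density above $1-2^{k+1-t}$ almost misses the zero set of boundedly many polynomials of degree at most $k$. This is best possible for $N=PG(t-1,2)$. We also solve the quasirandom Tur\'an problem for projective geometries: the largest asymptotic density of a $U^k$-uniform $PG(t-1,2)$-free matroid is $1-2^{1-\lceil t/k\rceil}$. Both results follow from one exact formula, a higher-order Bose--Burton theorem, for the largest projective geometry forced by the densities of a matroid on varieties of each degree.
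\end{abstract}

\section{Introduction}

All matroids below are simple and binary. We regard a matroid $M$ of \textit{rank} $r(M)$ as a spanning set $E(M)$ of nonzero vectors in $\F_2^{r(M)}$. We write $|M|=|E(M)|$ and call $|M|/2^{r(M)}$ the \textit{density} of $M$. The \textit{critical number} $\chi(M)$ is the least codimension of a subspace that misses $E(M)$. We say that $M$ \textit{contains} $N$ if some injective linear map sends $E(N)$ into $E(M)$, and that $M$ is \textit{$N$-free} otherwise. The \textit{projective geometry} $PG(t-1,2)$ consists of all nonzero vectors of $\F_2^t$.

We want to know what structure is forced on an $N$-free matroid of given density. This is the geometric version of the chromatic threshold problem for graphs, which was solved by Allen et al.\ \cite{abgkm}. At high densities the answer for projective geometries is known.

\begin{thm}[\cite{bb,gnes}]
\label{thm:bb}
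A $PG(t-1,2)$-free matroid has density at most $1-2\cdot2^{-t}$. For every $N$ with $\chi(N)=t$, the same bound holds for $N$-free matroids up to an error that tends to $0$ with growing rank.
\end{thm}

\begin{thm}[\cite{t,gn}]
\label{thm:tidor}
For $t\geq2$, a $PG(t-1,2)$-free matroid of density greater than $1-3\cdot2^{-t}$ has critical number $t-1$ or $t$. Above any smaller density, the critical number of such matroids is unbounded.
\end{thm}

Campbell \cite{c} went on to describe all of the matroids above this threshold, building on work of Davydov and Tombak \cite{dt} and Govaerts and Storme \cite{gs}.

Two things go wrong at lower densities. First, a very sparse set can meet every subspace of bounded codimension. This is how the examples of \cite{gn} work, and it means that we can only ask for a region that $M$ \emph{almost} misses. Second, that region need not be linear. The complement of a high-rank quadric has density close to $\frac12$ on every subspace of bounded codimension, yet by the Chevalley--Warning theorem it is $PG(2,2)$-free. This has no counterpart for graphs, where a dense quasirandom graph contains every fixed graph. We show that, as far as densities can detect, the Chevalley--Warning theorem is the only obstruction to containing a projective geometry.

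Let $\T=\mathbb R/\mathbb Z$. By a \textit{polynomial of degree at most $k$} we mean a function $P\colon\F_2^r\to\T$ with $P(0)=0$ that is annihilated by any $k+1$ of the difference operators $\Delta_vP(x)=P(x+v)-P(x)$. These are the non-classical polynomials of \cite{tz}, and they include the usual ones when $\F_2$ is identified with $\{0,\frac12\}$. A \textit{$(k,C)$-variety} is the common zero set of at most $C$ polynomials of degree at most $k$. Thus the only $(0,C)$-variety is the whole space, and a $(1,C)$-variety is a subspace of codimension at most $C$.

\begin{defn}
A \textit{profile} is a sequence $\rho=(\rho_1,\dots,\rho_D)$ with $1>\rho_1\geq\dots\geq\rho_D>0$. A matroid $M$ is \textit{$(\rho,C)$-dense} if
\[|E(M)\cap Z|\geq(\rho_k-1/C)|Z|\]
for every $k\leq D$ and every $(k-1,C)$-variety $Z\subseteq\F_2^{r(M)}$. We put
\[t(\rho)=\sum_{k=1}^D\left\lceil\log_2\frac1{1-\rho_k}\right\rceil.\]
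\end{defn}

Our main theorem determines, for every profile, the largest projective geometry that it forces.

\begin{thm}
\label{thm:main}
Let $\rho$ be a profile and let $t=t(\rho)$.
\begin{enumerate}[(i)]
\item For every matroid $N$ with $\chi(N)\leq t$, and in particular for $N=PG(t-1,2)$, there is a $C$ such that every $(\rho,C)$-dense matroid of rank at least $C$ contains $N$.
\item For every $C$, there are $(\rho,C)$-dense $PG(t,2)$-free matroids of every sufficiently large rank.
\end{enumerate}
\end{thm}

The case $D=1$ is the asymptotic form of Theorem \ref{thm:bb}. Other profiles give a structure theorem that covers every positive density.

\begin{cor}
\label{cor:ladder}
Let $\chi(N)=t$, let $1\leq k\leq t-1$, and let $\epsilon>0$. There is a $C$ such that for every $N$-free matroid $M$ of density at least $1-2^{k+1-t}+\epsilon$, some $(k,C)$-variety $Z$ satisfies
\[|E(M)\cap Z|\leq\epsilon|Z|.\]
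For $N=PG(t-1,2)$ and $k\leq t-2$, the constant $1-2^{k+1-t}$ cannot be lowered.
\end{cor}

The picture for $PG(t-1,2)$-free matroids is now as follows. The first three rows come from \cite{bb,gs,t}. In the remaining rows the codimension or the number of polynomials is bounded, and each threshold is exact.

\begin{center}
\begin{tabular}{l|l}
density above & conclusion\\\hline
$1-2\cdot2^{-t}$ & there are no such matroids\\
$1-\frac{11}4\cdot2^{-t}$ & $M$ misses a subspace of codimension $t-1$\\
$1-3\cdot2^{-t}$ & $M$ misses a subspace of codimension $t$\\
$1-4\cdot2^{-t}$ & $M$ almost misses a subspace\\
$1-8\cdot2^{-t}$ & $M$ almost misses a quadratic variety\\
$1-2^{k+1}\cdot2^{-t}$ & $M$ almost misses a variety of degree $k$
\end{tabular}
\end{center}

Erd\H{o}s and S\'os \cite{es} asked for Tur\'an densities of uniformly dense hypergraphs. For projective geometries we can answer the corresponding question at every level of uniformity. We measure uniformity by the Gowers norms, where $U^2$-uniformity amounts to small Fourier bias.

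\begin{cor}
\label{cor:uniform}
Let $\chi(N)=t\geq1$, let $k\geq1$, and let $\epsilon>0$. There is an $\eta>0$ such that $N$ is contained in every matroid $M$ of rank at least $1/\eta$ whose density $\alpha$ satisfies
\[\alpha\geq1-2^{1-\lceil t/k\rceil}+\epsilon\qquad\text{and}\qquad\|1_{E(M)}-\alpha\|_{U^k}\leq\eta.\]
For $N=PG(t-1,2)$ and $t>k$, the constant $1-2^{1-\lceil t/k\rceil}$ cannot be lowered.
\end{cor}

So small Fourier bias doubles the rank of the projective geometry that a given density forces.

\begin{rem}
Our upper bounds hold for every $N$, but we prove them sharp only when $N$ contains $PG(\chi(N)-1,2)$. The constants come from a compactness argument, and we give no bounds for them. The conjecture of Geelen and Nelson \cite{gn} on the critical threshold of a general matroid concerns subspaces that are missed exactly, and we do not settle it here.
\end{rem}

The closest earlier work is that of Luo \cite{l}, who brought higher-order Fourier analysis to the critical threshold problem and proved a version of the Bose--Burton argument for abelian $2$-groups. In that argument, as in the doubling construction of \cite{t}, each new dimension doubles the number of translates of the complement that must be avoided. Our starting point is that a polynomial of degree $k$ can be constant on $\F_2^k\setminus\{0\}$. This lets us gain $k$ dimensions for the price of one doubling.

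The main difficulty is that a set cannot in general be regularized near the origin \cite{gsa,tzh}, which is where these configurations lie. We deal with this by passing to a limit and approaching the origin at a different scale for each basis vector. The framework draws on the limit objects of \cite{hhh}, the equidistribution theory of \cite{bfhhl,hhl}, the cubes of Host and Kra \cite{hk}, and the corner completion property of nilspaces \cite{cs}. We prove the versions that we need in Section \ref{sec:factors}, assuming only two theorems of Tao and Ziegler and basic properties of the Gowers norms. Section \ref{sec:i} proves part (i) of the main theorem. Section \ref{sec:ii} proves part (ii) and the corollaries.

\section{Polynomial factors and weighted cubes}
\label{sec:factors}

\subsection{Gowers norms}

Write $e(\theta)=e^{2\pi i\theta}$. For $g\colon\F_2^r\to\mathbb C$ and $m\geq1$, the Gowers norm is given by
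\[\|g\|_{U^m}^{2^m}=\E_{x_0,\dots,x_m}\prod_{I\subseteq[m]}\mathcal C^{|I|}g\Bigl(x_0+\sum_{i\in I}x_i\Bigr),\]
where $\mathcal C$ is complex conjugation. We use the following standard facts (see \cite[Chapter 11]{tv}).
\begin{enumerate}[(a)]
\item Each $\|\cdot\|_{U^m}$ is a seminorm, and $|\E g|=\|g\|_{U^1}\leq\|g\|_{U^2}\leq\cdots$.
\item If $\deg P<m$, then $\|g\,e(P)\|_{U^m}=\|g\|_{U^m}$, and so $|\E\,g\,e(P)|\leq\|g\|_{U^m}$.
\item If $b_1,\dots,b_m$ are functions of $x_1,\dots,x_m$ bounded by $1$, and $b_i$ does not depend on $x_i$, then for each fixed $x_0$,
\[|\E_{x_1,\dots,x_m}\,g(x_0+x_1+\dots+x_m)\,b_1\cdots b_m|\leq\|g\|_{U^m}.\]
\end{enumerate}
Since $\Delta_v\Delta_v=-2\Delta_v$, multiplying a nonzero polynomial by $2$ lowers its degree. Hence $2^dP=0$ whenever $\deg P\leq d$.

\begin{thm}[Inverse theorem, \cite{tz}]
\label{thm:inverse}
For every $d\geq1$ and $\eta>0$ there is a $c>0$ with the following property. If $g\colon\F_2^r\to\mathbb C$ is bounded by $1$ and $\|g\|_{U^{d+1}}\geq\eta$, then $|\E\,g\,e(P)|\geq c$ for some polynomial $P$ of degree at most $d$.
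\end{thm}

\begin{thm}[Theorem 1.20 in \cite{tz}]
\label{thm:rank}
For every $m\geq1$ and $\eta>0$ there is an $R$ with the following property. If $P$ has degree at most $m$ and $\|e(P)\|_{U^m}\geq\eta$, then $P$ is a function of at most $R$ polynomials of degree less than $m$.
\end{thm}

The second theorem extends results of Green and Tao \cite{gt} and Kaufman and Lovett \cite{kl}.

\subsection{Closed factors}

Fix $d\geq1$, a sequence of spaces $V_n=\F_2^{r_n}$, and a non-principal ultrafilter on $\mathbb N$. ``For most $n$'' means for a set of $n$ in the ultrafilter. When applied to sequences, $\E$, $\Pr$ and $\|\cdot\|_{U^m}$ denote the limits of these quantities along the ultrafilter.

A \textit{limit polynomial} is a sequence of polynomials $P_n\colon V_n\to\T$ of degree at most $d$. Two of them are identified if they agree for most $n$. The degree of a limit polynomial is the degree of $P_n$ for most $n$. Limit polynomials form an abelian group annihilated by $2^d$, so finitely many of them generate a finite group.

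A \textit{factor} is a finite group $\Pi$ of limit polynomials. Let $\Pi_{<m}$ be the subgroup of elements of degree less than $m$, with $\Pi_{<0}=\Pi_{<1}=\{0\}$. Set
\[G=\operatorname{Hom}(\Pi,\T),\qquad G_m=\{z\in G: z\text{ vanishes on }\Pi_{<m}\},\]
so that $G=G_0=G_1\supseteq G_2\supseteq\cdots$ and $G_m=0$ for $m>d$. For most $n$, evaluation at a point defines a map $\ev\colon V_n\to G$. Its image is the same set $\Omega\subseteq G$ for most $n$, and $0=\ev(0)\in\Omega$. We identify a function on $\Omega$ with its composition with $\ev$.

An \textit{$m$-fibre} is a nonempty intersection of $\Omega$ with a coset of $G_m$. The indicator of an $m$-fibre is a linear combination of phases $e(P)$ with $P\in\Pi_{<m}$.

\begin{defn}
A factor $\Pi$ is \textit{closed} if every $P\in\Pi$ of degree $m\geq1$ either has $\|e(P)\|_{U^m}=0$ or is constant on each $m$-fibre.
\end{defn}

\begin{lem}
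\label{lem:closure}
Every factor is contained in a closed factor.
\end{lem}

\begin{proof}
Treat $m=d,d-1,\dots,1$ in turn. For each element $P$ of degree $m$ with $\|e(P)\|_{U^m}>0$, Theorem \ref{thm:rank} supplies finitely many limit polynomials of degree less than $m$ that determine $P$. Adjoin them all. An element of degree $m'\geq m$ in the enlarged group has the form $P+Q$, where $P$ is an old element of degree $m'$ and $\deg Q<m$. Whichever alternative holds for $P$ also holds for $P+Q$. So the condition now holds in all degrees at least $m$.
\end{proof}

\begin{lem}
\label{lem:fibres}
Let $\Pi$ be a closed factor.
\begin{enumerate}[(i)]
\item For uniformly random $x$, the value $\ev(x)$ is uniform on $\Omega$. All $m$-fibres have the same size $\sigma_m$.
\item If $m\geq1$ and $z$ lies in the $m$-fibre $\Lambda$, then $\|1_z-\sigma_m^{-1}1_\Lambda\|_{U^m}=0$.
\item If $\Pi'\supseteq\Pi$ is closed, then the restriction map $G'\to G$ sends the uniform distribution on any $m$-fibre of $\Omega'$ to the uniform distribution on an $m$-fibre of $\Omega$.
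\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\geq1$, and let $L$ be the subgroup of those $P\in\Pi_{<m+1}$ that are constant on each $m$-fibre. It contains $\Pi_{<m}$, and every $P\in\Pi_{<m+1}\setminus L$ has $\|e(P)\|_{U^m}=0$. An $m$-fibre $\Lambda$ determines a homomorphism $L\to\T$, which has $b=[\Pi_{<m+1}:L]$ extensions to $\Pi_{<m+1}$. For any such extension $z$, the event that $\ev(x)$ restricts to $z$ has indicator
\[1_\Lambda(x)\cdot\frac1b\sum_Pe(P(x)-z(P)),\]
where $P$ runs over coset representatives of $L$. By (b), only the coset $L$ contributes to the mean, so this event has probability $\Pr(\Lambda)/b$. By induction on $m$, all $m$-fibres have the same positive probability, and each splits into the same number of $(m+1)$-fibres. The $(d+1)$-fibres are points, so (i) follows.

For (ii), expand $1_z$ into phases $e(P)$ with $P\in\Pi$. Work down from degree $d$ to degree $m$. A phase of degree $m'\geq m$ either has zero $U^{m'}$ norm, and hence zero $U^m$ norm, or is a combination of phases of lower degree. We obtain $1_z=g+g'$ with $g$ constant on $m$-fibres and $\|g'\|_{U^m}=0$. By (b), $g'$ has mean zero on each $m$-fibre, so $g=\sigma_m^{-1}1_\Lambda$.

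For (iii) we may assume $m\geq1$. An $m$-fibre $\Lambda'$ of $\Omega'$ maps into an $m$-fibre $\Lambda$ of $\Omega$. For $z\in\Lambda$, part (ii) and (b) give $\E\,1_z1_{\Lambda'}=\sigma_m^{-1}\E\,1_{\Lambda'}$, as required.
\end{proof}

\begin{cor}
\label{cor:size}
For all $k$ and $C$ there is a $\gamma>0$ such that every $(k,C)$-variety in every $\F_2^r$ has at least $\gamma2^r$ points.
\end{cor}

\begin{proof}
Otherwise take a sequence of such varieties with densities tending to $0$, and put their defining polynomials in a closed factor. The event $\ev(x)=0$ has probability $1/|\Omega|>0$, a contradiction.
\end{proof}

\subsection{Weighted cubes}

Let $\Pi$ be closed. We identify $y\in\{0,1\}^s$ with its support. Every map $\phi\colon\{0,1\}^s\to G$ has a unique expansion
\[\phi(y)=\sum_{I\subseteq[s]}\Bigl(\prod_{i\in I}y_i\Bigr)\partial_I\phi,\qquad\text{where}\qquad\partial_I\phi=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\phi(J).\]

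\begin{defn}
Let $\bk=(k_1,\dots,k_s)$ be positive integer weights, and write $|I|_\bk=\sum_{i\in I}k_i$. The map $\phi$ is \textit{$\bk$-admissible} if $\partial_I\phi\in G_{|I|_\bk}$ for all $I$. A \textit{$\bk$-cube} is a $\bk$-admissible map with values in $\Omega$. If $\mathcal D$ is a down-closed family of subsets of $[s]$, a \textit{partial $\bk$-cube} on $\mathcal D$ is a map $\mathcal D\to\Omega$ that satisfies the condition for all $I\in\mathcal D$. When every weight is $1$ we use the word \textit{ordinary}.
\end{defn}

Admissible maps form a group. They also behave well under substitution. Suppose that each $y_i$ is replaced by a $\{0,1\}$-valued integer polynomial in new Boolean variables, of $\bk'$-weighted degree at most $k_i$. Then a $\bk$-admissible map becomes $\bk'$-admissible, because $\prod_{i\in I}y_i$ expands into monomials of weight at most $|I|_\bk$ and the groups $G_m$ decrease. We will use the substitutions
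\[y_i\mapsto1-y_i,\qquad y_i\mapsto x_1\cdots x_{k_i},\qquad y_i\mapsto1-(1-x_1)\cdots(1-x_a)\quad(a\leq k_i),\]
where the variables $x_j$ have weight $1$. The last of these is the indicator that $(x_1,\dots,x_a)\neq0$.

\begin{prop}
\label{prop:equi}
Let $x_1,\dots,x_s$ be independent and uniform, and let $x_0$ be either a further independent uniform point or $0$. Let $\mathcal D$ be a nonempty down-closed family. Then the map $I\mapsto\ev(x_0+\sum_{i\in I}x_i)$ is uniformly distributed on the ordinary partial cubes $\phi$ on $\mathcal D$, subject to $\phi(\emptyset)=0$ in the case $x_0=0$.
\end{prop}

\begin{proof}
The map is always a partial cube, since any $m$ difference operators annihilate $\Pi_{<m}$. We induct on $|\mathcal D|$, with Lemma \ref{lem:fibres}(i) as the base case.

Fix a partial cube $\phi$ and a maximal set $I\in\mathcal D$, with $m=|I|\geq1$. Let $\mathcal E$ be the event that the random map agrees with $\phi$ on $\mathcal D\setminus\{I\}$. No other member of $\mathcal D$ contains $I$, so $1_{\mathcal E}$ is a product of functions each of which omits some $x_i$ with $i\in I$. Let $\Lambda$ be the $m$-fibre of $\phi(I)$. By (c) and Lemma \ref{lem:fibres}(ii), we may replace the indicator that the value at $I$ equals $\phi(I)$ by $\sigma_m^{-1}$ times the indicator that it lies in $\Lambda$. On $\mathcal E$ that value always lies in $\Lambda$. So the probability of $\phi$ is $\Pr(\mathcal E)/\sigma_m$, which does not depend on $\phi$.
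\end{proof}

\begin{prop}
\label{prop:complete}
Let $\phi$ be a partial $\bk$-cube on $\mathcal D$, and let $I$ be a minimal set outside $\mathcal D$. The values at $I$ that extend $\phi$ to a partial $\bk$-cube form an $|I|_\bk$-fibre.
\end{prop}

\begin{proof}
This is clear if $I=\emptyset$. Otherwise put $m=|I|_\bk$. The condition at $I$ confines the value to a coset $z+G_m$, and we must show that this coset meets $\Omega$.

Assign the value $z$ to $I$, which gives an admissible map on the subsets of $I$. For each $i\in I$, replace $y_i$ by a product of $k_i$ new variables. The result is an ordinary admissible map on $\{0,1\}^m$. It equals $z$ at $(1,\dots,1)$ and takes values in $\Omega$ elsewhere. By Proposition \ref{prop:equi}, its restriction to the proper subsets of $[m]$ is realized by points $x_0,\dots,x_m$ for most $n$. Then $\ev(x_0+\dots+x_m)$ lies in $\Omega\cap(z+G_m)$.
\end{proof}

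Thus we can complete a partial cube one vertex at a time, and the number of choices at each step is independent of all earlier values. Choosing uniformly at each step gives a uniformly random completion. With Lemma \ref{lem:fibres}(iii), this proves the following.

\begin{cor}
\label{cor:project}
All partial $\bk$-cubes on $\mathcal D$ have the same positive number of completions. If $\Pi\subseteq\Pi'$ are closed, then a uniformly random completion of a partial $\bk$-cube in $\Omega'$ projects to a uniformly random completion of its projection in $\Omega$.
\end{cor}

\section{Proof of main theorem, part (i)}
\label{sec:i}

Let $j_k=\lceil\log_2\frac1{1-\rho_k}\rceil$, so that $j_1\geq\dots\geq j_D\geq1$. Let $k_1\geq\dots\geq k_s$ be the conjugate partition, that is, $s=j_1$ and $k_i=\max\{k:j_k\geq i\}$. Then
\begin{equation}
\label{eq:partition}
k_1+\dots+k_s=t\qquad\text{and}\qquad2^{i-1}(1-\rho_{k_i})<1\quad(1\leq i\leq s).
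\end{equation}
Put $\ell=\max(r(N),t)$. Since $\chi(N)\leq t$, we may choose coordinates so that
\[E(N)\subseteq B=\{w\in\F_2^\ell:(w_1,\dots,w_t)\neq0\}.\]

Suppose that part (i) fails. Then for each $n$ there is an $N$-free $(\rho,n)$-dense matroid $M_n$ of rank $r_n\geq n$. We apply Section \ref{sec:factors} with $V_n=\F_2^{r_n}$ and $d=\ell$, and write $f$ for the sequence of indicators $1_{E(M_n)}$. Subsection \ref{ssec:limit} builds a limit of this sequence, Subsection \ref{ssec:double} describes the doubling step in the limit, and Subsection \ref{ssec:main} reaches a contradiction.

\subsection{The limit of the counterexamples}
\label{ssec:limit}

For a closed factor $\Pi$ and $z\in\Omega$, let $F_\Pi(z)\in[0,1]$ be the limiting density of $E(M_n)$ in $\ev^{-1}(z)$. If $\Pi\subseteq\Pi'$, then $F_\Pi$ is a conditional expectation of $F_{\Pi'}$. Let $S$ be the supremum of $\E F_\Pi^2$ over all closed factors. By Lemma \ref{lem:closure}, we can choose closed factors $\Pi^1\subseteq\Pi^2\subseteq\cdots$ such that the functions $F^h=F_{\Pi^h}$ satisfy $\E(F^h)^2\to S$.

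Let $P$ be any limit polynomial, and let $\Pi'$ be a closed factor containing $\Pi^h$ and $P$. Then
\[|\E(f-F^h)e(P)|^2=|\E(F_{\Pi'}-F^h)e(P)|^2\leq S-\E(F^h)^2.\]
The right side is independent of $P$ and tends to $0$. Theorem \ref{thm:inverse} therefore gives
\begin{equation}
\label{eq:uniform}
\|f-F^h\|_{U^{d+1}}\to0\qquad\text{as }h\to\infty.
\end{equation}

Write $G^h$, $G^h_m$ and $\Omega^h$ for the objects attached to $\Pi^h$. From now on, $G$, $G_m$ and $\Omega$ denote their inverse limits, and a superscript $h$ denotes projection to \textit{level} $h$. A map into $\Omega$ is a cube if it is a cube at every level. The \textit{$h$-atom} of $z\in\Omega$ is the set of points that agree with $z$ at level $h$.

The uniform measures on the sets $\Omega^h$ define a Borel probability measure $\mu$ on $\Omega$. Similarly, by Corollary \ref{cor:project}, there is a probability measure $\mu_a$ on the ordinary cubes $\Phi\colon\{0,1\}^a\to\Omega$ with $\Phi(0)=0$ that is uniform at every level. By Proposition \ref{prop:equi}, $\Phi(w)$ has law $\mu$ for each $w\neq0$.

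The functions $F^h$ form a bounded martingale on $(\Omega,\mu)$, so they converge in $L^1$ to a function $F\colon\Omega\to[0,1]$. Set
\[A=\{z\in\Omega:F(z)>0\}.\]
Call $z$ a \textit{density point} if the relative measure of $A$ in the $h$-atom of $z$ tends to $1$ as $h\to\infty$. By martingale convergence, almost every point of $A$ is a density point.

\begin{prop}
\label{prop:limit}
The set $A$ has the following properties.
\begin{enumerate}[(i)]
\item For every $h$ and every $k\leq D$, it has relative measure at least $\rho_k$ in $Z_k^h=\{z\in\Omega:z^h\in G_k^h\}$.
\item We have $\mu_\ell\{\Phi:\Phi(B)\subseteq A\}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For most $n$, the points of $V_n$ at which $\Pi^h_{<k}$ vanishes form a $(k-1,n)$-variety. So $F$ has mean at least $\rho_k$ on $Z_k^h$. Since $F\leq1_A$, part (i) follows.

For (ii), let $\iota\colon\F_2^\ell\to V_n$ be a uniformly random linear map. It fails to be injective with probability at most $2^{\ell-r_n}$, and $M_n$ is $N$-free. Hence $\E_\iota\prod_{w\in B}f(\iota w)=0$.

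We replace $f$ by $F^h$ one factor at a time. Given $w\in B$, choose a basis in which $w=(1,\dots,1)$. Every other vector has a zero coordinate in this basis, so by (c) the replacement at $w$ changes the mean by at most $\|f-F^h\|_{U^\ell}$. By \eqref{eq:uniform} and Proposition \ref{prop:equi},
\[0=\lim_{h\to\infty}\int\prod_{w\in B}F^h(\Phi(w))\,d\mu_\ell=\int\prod_{w\in B}F(\Phi(w))\,d\mu_\ell.\]
The last equality holds because each $\Phi(w)$ has law $\mu$. This gives (ii).
\end{proof}

\subsection{Doubling construction}
\label{ssec:double}

\begin{defn}
Let $\phi\colon\{0,1\}^u\to\Omega$ be a $\bk$-cube and let $k\geq1$. A map $\psi\colon\{0,1\}^u\to\Omega$ is a \textit{$k$-extension} of $\phi$ if the map
\[\phi(y)+y_{u+1}(\psi(y)-\phi(y))\]
is a $(\bk,k)$-cube. Equivalently, $\partial_I(\psi-\phi)\in G_{|I|_\bk+k}$ for every $I$. The same definition applies at each level.
\end{defn}

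Every $k$-extension is a $1$-extension. By Corollary \ref{cor:project}, there is a probability measure $\nu_\phi$ on the $1$-extensions of $\phi$ whose projection to each level $h$ is uniform on the $1$-extensions of $\phi^h$. We can sample from $\mu_a$ by drawing the lower face $\Phi'$ (where $w_a=0$) from $\mu_{a-1}$, and then the upper face from $\nu_{\Phi'}$, because this is correct at every level.

\begin{lem}
\label{lem:marginal}
Let $\psi$ have law $\nu_\phi$. Fix a level $h$, a vertex $I$, and $k\geq1$.
\begin{enumerate}[(i)]
\item Given $\psi^h$, the point $\psi(I)$ has the law of $\mu$ conditioned on the $h$-atom specified by $\psi^h(I)$.
\item With positive probability, $\psi^h$ is a $k$-extension of $\phi^h$. Given this event, $\psi^h(I)$ is uniform on the $k$-fibre of $\phi^h(I)$.
\end{enumerate}
In particular, $\psi(I)$ has law $\mu$.
\end{lem}

\begin{proof}
Substituting $1-y_i$ for $y_i$ for each $i\in I$ preserves cubes and extensions, so we may assume that $I=\emptyset$.

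For (i), let $h'\geq h$. We generate $\psi^{h'}$ by first choosing $z=\psi^{h'}(\emptyset)$ uniformly from $\Omega^{h'}$ and then completing the cube uniformly. By Corollary \ref{cor:project}, the law of $\psi^h$ given $z$ depends only on $z^h$. So, given $\psi^h$, the point $z$ is uniform among the lifts of $\psi^h(\emptyset)$. As $h'$ is arbitrary, (i) follows.

For (ii), the possible values at $\emptyset$ of a $k$-extension of $\phi^h$ form the $k$-fibre of $\phi^h(\emptyset)$. Each of them has the same positive number of completions.
\end{proof}

The next proposition is the only place where the density assumption is used. The number of vertices in the union bound is $2^u$, regardless of the weights.

\begin{prop}
\label{prop:double}
Let $k\leq D$ satisfy $2^u(1-\rho_k)<1$, and let $\phi\colon\{0,1\}^u\to\Omega$ be a $\bk$-cube with values in $G_k$. Then $\phi$ has a $k$-extension $\psi$ with the following property. For every $h$, there is a $1$-extension $\psi'$ of $\phi$ that agrees with $\psi$ at level $h$ and all of whose values are density points. Moreover, $\psi$ takes values in $G_k$.
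\end{prop}

\begin{proof}
Let $\psi'$ have law $\nu_\phi$. Let $\mathcal P_h$ be the set of $k$-extensions $p$ of $\phi^h$ for which, with positive probability, $(\psi')^h=p$ and all values of $\psi'$ lie in $A$.

Condition on the event that $(\psi')^h$ is a $k$-extension of $\phi^h$. Since $\phi$ takes values in $G_k$, Lemma \ref{lem:marginal} shows that each $\psi'(I)$ then has the law of $\mu$ conditioned on $Z_k^h$. By Proposition \ref{prop:limit}(i), the probability that some value lies outside $A$ is at most $2^u(1-\rho_k)<1$. Hence $\mathcal P_h$ is nonempty.

The sets $\mathcal P_h$ are finite, and projection maps $\mathcal P_{h+1}$ into $\mathcal P_h$. By K\H{o}nig's lemma, there is a $k$-extension $\psi$ of $\phi$ with $\psi^h\in\mathcal P_h$ for all $h$. Each $\psi'(I)$ has law $\mu$, so almost surely every value of $\psi'$ that lies in $A$ is a density point. This gives the stated property. Finally, every coefficient $\partial_I(\psi-\phi)$ lies in $G_k$, so $\psi$ takes values in $G_k$.
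\end{proof}

The values of $\psi$ need not lie in $A$, since they belong to $G_k$, which may have measure zero. We will use the nearby extensions $\psi'$ in their place. Call an $h$-atom \textit{good} if $A$ has relative measure greater than $1-2^{-\ell}$ in it.

\begin{lem}
\label{lem:step}
Let $1\leq a\leq\ell$, and let $\Theta\colon\{0,1\}^a\to\Omega$ be an ordinary cube with $\Theta(0)=0$. Let $\mathcal E$ be a set of cubes with $\mu_{a-1}(\mathcal E)>0$, all of which agree with the lower face of $\Theta$ at level $h$. Let $W$ be a set of vertices of the upper face such that the $h$-atom of $\Theta(w)$ is good for each $w\in W$. Then, with positive $\mu_a$-probability, a cube has its lower face in $\mathcal E$, agrees with $\Theta$ at level $h$, and maps $W$ into $A$.
\end{lem}

\begin{proof}
Fix a lower face $\Phi'\in\mathcal E$ and draw the upper face from $\nu_{\Phi'}$. With positive probability it agrees with the upper face of $\Theta$ at level $h$. Given this, Lemma \ref{lem:marginal}(i) shows that each vertex of $W$ lands outside $A$ with probability less than $2^{-\ell}$. Since $|W|\leq2^{\ell-1}$, the claim follows by a union bound and integration over $\Phi'$.
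\end{proof}

\subsection{Proof of main theorem}
\label{ssec:main}

Call an ordinary cube $\Phi\colon\{0,1\}^a\to\Omega$ with $\Phi(0)=0$ \textit{attained} if, for every $h$, there is positive $\mu_a$-probability that a cube agrees with $\Phi$ at level $h$ and maps every nonzero vertex into $A$.

Given a $(k_1,\dots,k_i)$-cube $\phi$, split $w\in\{0,1\}^{k_1+\dots+k_i}$ into blocks of lengths $k_1,\dots,k_i$. Let $y(w)\in\{0,1\}^i$ record which blocks are nonzero. By substitution, $w\mapsto\phi(y(w))$ is an ordinary cube, which we call the \textit{expansion} of $\phi$.

\begin{prop}
\label{prop:induct}
For each $0\leq i\leq s$, there is a $(k_1,\dots,k_i)$-cube $\phi_i$ with $\phi_i(0)=0$ whose expansion is attained. For $i\geq1$, it takes values in $G_{k_i}$.
\end{prop}

\begin{proof}
Let $\phi_0$ be the cube with the single value $0$. Suppose that $\phi=\phi_{i-1}$ has been found, and put $\bk=(k_1,\dots,k_{i-1})$ and $k=k_i$. The weights decrease, so $\phi$ takes values in $G_k$. By \eqref{eq:partition}, we may apply Proposition \ref{prop:double} with $u=i-1$. Let $\psi$ be the resulting $k$-extension, and let $\phi_i$ be the $(\bk,k)$-cube with faces $\phi$ and $\psi$.

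For $0\leq a\leq k$ and $x\in\{0,1\}^a$, define
\[\Phi_a(w,x)=\begin{cases}\phi(y(w))&\text{if }x=0,\\ \psi(y(w))&\text{if }x\neq0.\end{cases}\]
Each $\Phi_a$ is an ordinary cube, obtained from $\phi_i$ by substitution. The cube $\Phi_0$ is the expansion of $\phi$, so it is attained, and $\Phi_k$ is the expansion of $\phi_i$. It is therefore enough to show that $\Phi_a$ is attained whenever $\Phi_{a-1}$ is.

Fix $h$. Take a $1$-extension $\psi'$ of $\phi$ that agrees with $\psi$ at level $h$ and whose values are density points. Choose $h'\geq h$ so that the $h'$-atoms of all these values are good. Define
\[\Theta(w,x)=\Phi_a(w,x)+x_a\,(\psi'-\psi)(y(w)).\]
Both $\psi$ and $\psi'$ are $1$-extensions of $\phi$, so $\partial_I(\psi'-\psi)\in G_{|I|_\bk+1}$ for all $I$. The second term is thus obtained by substitution from a $(\bk,1)$-admissible map, and so $\Theta$ is admissible. Its lower face is $\Phi_{a-1}$, and its upper face is $(w,x)\mapsto\psi'(y(w))$. In particular $\Theta$ takes values in $\Omega$, so it is an ordinary cube.

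Since $\Phi_{a-1}$ is attained, a set $\mathcal E$ of cubes of positive measure agrees with it at level $h'$ and maps all nonzero vertices into $A$. Apply Lemma \ref{lem:step} to $\Theta$ and $\mathcal E$ at level $h'$, with $W$ the whole upper face. We find that, with positive probability, a cube agrees with $\Theta$ at level $h'$ and maps every nonzero vertex into $A$. As $\Theta$ and $\Phi_a$ agree at level $h$, this shows that $\Phi_a$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Proposition \ref{prop:induct} with $i=s$, there is positive $\mu_t$-probability that a cube maps every nonzero vertex into $A$. Each nonzero vertex has law $\mu$, so there is an ordinary cube $\Phi\colon\{0,1\}^t\to\Omega$ with $\Phi(0)=0$ whose other values are all density points. Choose $h$ so that the $h$-atoms of these values are good.

The map $\Theta(w)=\Phi(w_1,\dots,w_t)$ is an ordinary cube on $\{0,1\}^\ell$, and the $h$-atom of $\Theta(w)$ is good for every $w\in B$. Apply Lemma \ref{lem:step} at level $h$ for $a=1,\dots,\ell$ in turn. At step $a$, use the restriction of $\Theta$ to the first $a$ coordinates, let $\mathcal E$ be the event from the previous step, and let $W$ be the set of vectors in $B$ whose last nonzero coordinate is the $a$th. We conclude that $\mu_\ell\{\Phi':\Phi'(B)\subseteq A\}>0$. This contradicts Proposition \ref{prop:limit}(ii).
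\end{proof}

\section{Proof of part (ii) and of the corollaries}
\label{sec:ii}

The indicator of a variety $Z$ is the average of $e(P)$ over the group generated by its defining polynomials. So by (b), if $Z$ is a $(k-1,C)$-variety, then every function $g$ satisfies
\begin{equation}
\label{eq:variety}
|\E\,g\,1_Z|\leq\|g\|_{U^k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Define $j_k$ and $k_1,\dots,k_s$ as in Section \ref{sec:i}. Given a large rank $r$, put $n=\lfloor r/t\rfloor$. Using distinct coordinates $x_{i,b,c}$ of $\F_2^r$, define the classical polynomials
\[P_i(x)=\sum_{b=1}^n\prod_{c=1}^{k_i}x_{i,b,c}\qquad(1\leq i\leq s).\]
Let $Y$ be their common zero set, and let $E(M)=\F_2^r\setminus Y$. The degrees sum to $t$. By the Chevalley--Warning theorem, every subspace of dimension $t+1$ contains a nonzero point of $Y$. So $M$ is $PG(t,2)$-free.

The Gowers norms are multiplicative over functions of disjoint sets of variables. Also $\|(-1)^{x_1\cdots x_m}\|_{U^m}<1$ for each $m$, since an $m$-fold derivative of this monomial is nonzero. Fix $k\leq D$. The polynomials $P_1,\dots,P_{j_k}$ have degree at least $k$, so by (a) every nonempty sum $P$ of them has $\|(-1)^P\|_{U^k}=o(1)$ as $r\to\infty$. Their common zero set $Y_k\supseteq Y$ therefore satisfies
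\begin{equation}
\label{eq:example}
\|1_{Y_k}-2^{-j_k}\|_{U^k}=o(1).
\end{equation}
By \eqref{eq:variety} and Corollary \ref{cor:size}, the relative density of $Y$ in any $(k-1,C)$-variety is at most $2^{-j_k}+o(1)\leq1-\rho_k+o(1)$, uniformly over such varieties. Hence $M$ is $(\rho,C)$-dense for large $r$.

It remains to check that $E(M)$ spans $\F_2^r$. If $k_1=1$, it contains the complement of a hyperplane. If $k_1\geq2$, then $\|(-1)^{P_1}\|_{U^2}=o(1)$, so the set $\{P_1=1\}$ lies in no hyperplane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ladder}]
We may assume that $\epsilon<2^{k+1-t}$, since otherwise no matroid is dense enough. Take the profile
\[\rho_1=1-2^{k+1-t}+\epsilon,\qquad\rho_2=\dots=\rho_{k+1}=\epsilon.\]
Then $t(\rho)\geq(t-k)+k=t$. Let $C$ be given by Theorem \ref{thm:main}(i). If $r(M)\leq C$, take $Z=\{0\}$. Otherwise $M$ is not $(\rho,C)$-dense. It satisfies the condition for $\rho_1$, so some $(k,C)$-variety $Z$ has $|E(M)\cap Z|<\epsilon|Z|$.

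For sharpness, let $k\leq t-2$, and take $\rho_1=1-2^{k+1-t}$ and $\rho_2=\dots=\rho_{k+1}=\frac12$. Then $t(\rho)=t-1$. For every $C$, Theorem \ref{thm:main}(ii) gives a $PG(t-1,2)$-free matroid of density at least $1-2^{k+1-t}-1/C$ whose relative density in every $(k,C)$-variety is at least $\frac12-1/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Put $q=\lceil t/k\rceil$. We may assume that $\epsilon<2^{1-q}$. Take the profile $\rho_1=\dots=\rho_k=1-2^{1-q}+\epsilon$, so that $t(\rho)\geq kq\geq t$, and let $C$ be given by Theorem \ref{thm:main}(i). Let $\gamma$ be given by Corollary \ref{cor:size} for $(k-1,C)$-varieties, and set $\eta=\gamma/C$. By \eqref{eq:variety}, the relative density of $E(M)$ in each such variety is at least $\alpha-1/C$. So $M$ is $(\rho,C)$-dense. Its rank is at least $C$, and hence it contains $N$.

For sharpness, let $t>k$, so that $q\geq2$, and take $\rho_1=\dots=\rho_k=1-2^{1-q}$. Then $t(\rho)=k(q-1)\leq t-1$, so the matroids constructed above are $PG(t-1,2)$-free. For this profile $Y_k=Y$. By \eqref{eq:example}, their densities $\alpha$ tend to $1-2^{1-q}$ and $\|1_{E(M)}-\alpha\|_{U^k}$ tends to $0$.
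\end{proof}

\end{document}
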